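\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{{\mathbb P}}
\newcommand{\expec}{{\mathbb E}}
\newcommand{\lmin}{\lambda_{\rm min}}
\newcommand{\lmax}{\lambda_{\rm max}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\proof}{\noindent{\bf Proof}. \hspace{2mm}}
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}

\title{Large deviations for eigenvalues of sample covariance matrices,
by testing one random direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the extreme eigenvalues of $W=\frac1n CC^T$, where the $k\times n$
matrix $C$ has i.i.d.\ entries of mean 0 and variance 1. Fey, van der Hofstad
and Klok expressed their large deviation rates through one-dimensional
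Cram\'er transforms, for $k$ fixed and, when the entries are bounded and
symmetric or normal, for $k=o(n/\log\log n)$.

We give one short proof of both results. It evaluates the quadratic form of $W$
at a single independent random unit vector. No covering of the sphere is needed,
and the smallest eigenvalue is treated without any control of the largest.
The proof works for all $k=o(n)$ and uses no moment beyond the second.
\end{abstract}

\section{Introduction}

Let $C$ be a real $k\times n$ matrix of i.i.d.\ entries with mean 0 and variance
1, and let $\lmin$ and $\lmax$ be the extreme eigenvalues of the sample
covariance matrix $W=\frac1nCC^T$. If the fourth moment is finite and
$k/n\to\gamma\in(0,1)$, then they converge to $(1-\sqrt\gamma)^2$ and
$(1+\sqrt\gamma)^2$, by results of Bai and Yin \cite{BY} and of Yin, Bai and
Krishnaiah \cite{YBK}. When $k$ is much smaller than $n$, both are therefore
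expected to be near 1, and one can ask for the exponential cost of any other
value.

Fey, van der Hofstad and Klok \cite{FHK} showed that this cost is that of the
cheapest fixed direction. They did so for $k$ fixed
\cite[Theorem 2.1]{FHK}, and for $k\to\infty$ with $k=o(n/\log\log n)$ when the
entries are bounded and symmetric, or normal \cite[Theorem 3.1]{FHK}.
Uwamariya and Yang \cite{UY} later reached $k=o(n)$ for sub-Gaussian entries.

The proof in \cite{FHK} replaces the unit sphere by a finite net. The error
this causes is proportional to $\lmax$, which must then be bounded separately.
For growing $k$, this takes Rogers' covering estimate at two scales, a bound on
moment generating functions that is uniform in the direction, and a cut-off for
$\lmax$ at height of order $\log n$. The now standard form of the net argument
\cite[Chapter 4]{Ver} is more economical. However, it still needs a covering
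estimate, an approximation estimate and, before $\lmin$ can be treated, a tail
bound for $\lmax$.

In this article, we replace these steps by one observation. With probability at
least $(\eps/14)^k$, a uniform unit vector is nearly an eigenvector for any
prescribed eigenvalue, with weight at most $\eps/k$ on each of the other
eigenvectors. The error is then proportional to the {\it average} eigenvalue,
rather than the largest one. Chernoff's bound and Fubini's theorem turn this into
the required estimates, for fixed and growing $k$ at once. The resulting theorem
holds for all $k=o(n)$ and all entries of finite variance.

The ingredients have precedents. Sankar, Spielman and Teng
\cite[proof of Theorem 3.3]{SST} bound the norm of the inverse of a Gaussian
matrix by applying it to an independent unit vector and conditioning in both
orders. This is the averaging we use, and Bahmani \cite{Bah} has a version of it
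for moments of general norms. Oliveira \cite{Oli} bounds $\lmin$ under a fourth
moment assumption by PAC-Bayesian smoothing (see also \cite{Zhi}). There too the
error is a trace, and it is controlled by truncating long columns. A trace error
also arises in the randomly rounded nets of Livshyts \cite{Liv}. These works do
not aim at the exact exponential rate. What we add is that plain averaging over
one direction already gives this rate, at both ends of the spectrum.

The rest of the article has two parts. In Section \ref{general}, we state and
prove the large deviation theorem. In Section \ref{wishart}, we deduce the
universality result of \cite{FHK} for $\lmax$.

\section{General entries of $C$ with finite variance}
\label{general}

In this section, we treat fixed and growing $k$ together.

\subsection{Large deviation bounds for $\lmin$ and $\lmax$}

We regard $C$ as a corner of an infinite i.i.d.\ array $(C_{mi})_{m,i\geq1}$ with
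\begin{equation}\label{ass}
\expec[C_{11}]=0,\qquad \expec[C_{11}^2]=1.
\end{equation}
Write $X_1,\dots,X_n\in\mathbb R^k$ for the columns of $C$, and put
$S_{\x,i}=\sum_m x_mC_{mi}$. The quadratic form and the trace of
$W=\frac1n\sum_iX_iX_i^T$ are
\begin{equation}\label{form}
\langle\x,W\x\rangle=\frac1n\sum_{i=1}^nS_{\x,i}^2,
\qquad
T_W=\frac1n\sum_{i=1}^n\|X_i\|_2^2 .
\end{equation}
For a fixed unit vector $\x$, the first expression is an average of i.i.d.\
variables of mean 1, and it lies between $\lmin$ and $\lmax$. This suggests the
following definitions. For a random variable $S$ with $\expec[S^2]=1$, let
\[
R_S(\alpha)=\sup_{t\in\mathbb R}\big(t\alpha-\log\expec[e^{tS^2}]\big)
\in[0,\infty],
\]
and let
\[
I_k(\alpha)=\inf_{\x\in\mathbb R^k:\,\|\x\|_2=1}R_{S_{\x,1}}(\alpha),
\qquad
I_\infty(\alpha)=\inf_{\x\in\ell^2(\mathbb N):\,\|\x\|_2=1}R_{S_{\x,1}}(\alpha).
\]
Padding vectors with zeros shows that $I_k\geq I_{k+1}\geq I_\infty$. Each $R_S$
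is convex, non-negative and zero at 1. Hence $I_k$ and $I_\infty$ are
non-increasing on $[0,1]$ and non-decreasing on $[1,\infty)$, and their one-sided
limits exist.

\begin{theorem}\label{main}
Assume (\ref{ass}). Either let $k\geq2$ be fixed and put $I=I_k$, or let
$k=k_n\to\infty$ with $k_n=o(n)$ and put $I=I_\infty$. Then,\\
(a) for all $\alpha\geq1$,
\begin{align}
\limsup_{n\to\infty}-\frac1n\log\prob(\lmax\geq\alpha)&\leq I(\alpha),
\label{maxup}\\
\liminf_{n\to\infty}-\frac1n\log\prob(\lmax\geq\alpha)&\geq
\lim_{\eps\downarrow0}I(\alpha-\eps),\label{maxlow}
\end{align}
(b) for all $0\leq\alpha\leq1$,
\begin{align}
\limsup_{n\to\infty}-\frac1n\log\prob(\lmin\leq\alpha)&\leq I(\alpha),
\label{minup}\\
\liminf_{n\to\infty}-\frac1n\log\prob(\lmin\leq\alpha)&\geq
\lim_{\eps\downarrow0}I(\alpha+\eps).\label{minlow}
\end{align}
If moreover $\expec[e^{\eta C_{11}^2}]<\infty$ for some $\eta>0$, then
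$I_k(\alpha)>0$ for every finite $k$ and every $\alpha\neq1$.
\end{theorem}

Theorem \ref{main} contains Theorems 2.1 and 3.1 of \cite{FHK}. For fixed $k$,
the bound (\ref{minlow}) is stated there under (\ref{ass}) alone, but its proof
uses an exponential moment of $C_{11}^2$ to control the trace. The proof below
does not. The condition ${\rm Var}(C_{11}^2)>0$, imposed there for positivity,
is not needed either.

All the information about eigenvalues that we need for (\ref{maxlow}) and
(\ref{minlow}) is in the next proposition.

\begin{proposition}\label{key}
Assume (\ref{ass}). For all $k,n\geq1$, $\eps\in(0,1)$, $\alpha\geq0$ and $L>0$,
\begin{align}
\prob(\lmax\geq\alpha)&\leq(14/\eps)^k\,e^{-nI_k((1-\eps)\alpha)}
&&\text{if }(1-\eps)\alpha\geq1,\label{keymax}\\
\prob(\lmin\leq\alpha,\ T_W\leq Lk)&\leq(14/\eps)^k\,e^{-nI_k(\alpha+\eps L)}
&&\text{if }\alpha+\eps L\leq1.\label{keymin}
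\end{align}
\end{proposition}

The factor $(14/\eps)^k$ is $e^{o(n)}$ exactly when $k=o(n)$. If $|C_{11}|\leq M$,
then $T_W\leq M^2k$ always holds, and both lower bounds can be read off for
$\alpha\neq1$ by letting $n\to\infty$ and then $\eps\downarrow0$. For unbounded
entries, we will first discard the few long columns of $C$.

\subsection{Proof of Proposition \ref{key}}

We recall the scalar large deviation theorem, in the form that requires no
exponential moment; see \cite[Section 2.2.1, in particular Corollary 2.2.19]{DZ}.

\begin{theorem}[Chernoff's bound and Cram\'er's theorem]\label{cramer}
Let $S_1,S_2,\dots$ be i.i.d.\ copies of $S$, where $\expec[S^2]=1$. For
$\alpha\geq1$, the probability $p_n=\prob(\frac1n\sum_{i=1}^nS_i^2\geq\alpha)$
satisfies
\[
p_n\leq e^{-nR_S(\alpha)}\quad\text{for every }n,
\qquad\text{and}\qquad
\lim_{n\to\infty}-\frac1n\log p_n=R_S(\alpha).
\]
For $\alpha\leq1$, the same holds for
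$p_n=\prob(\frac1n\sum_{i=1}^nS_i^2\leq\alpha)$.
\end{theorem}

Let $\mathbf g$ be a standard normal vector in $\mathbb R^k$, independent of $C$,
and let $\uu=\mathbf g/\|\mathbf g\|_2$. Condition on $W$, and let $\lambda$ be
any one of its eigenvalues. We claim that, with conditional probability at least
$(\eps/14)^k$,
\begin{equation}\label{sandwich}
(1-\eps)\lambda\ \leq\ \langle\uu,W\uu\rangle\ \leq\ \lambda+\eps\,T_W/k .
\end{equation}

To see this, use an orthonormal eigenbasis of $W$, with eigenvalues
$\lambda_1=\lambda,\lambda_2,\dots,\lambda_k\geq0$. In this basis the coordinates
$g_j$ are still independent standard normals, and
$\langle\uu,W\uu\rangle=\sum_j\lambda_ju_j^2$. On the event
\[
g_1\geq\sqrt k,\qquad |g_2|,\dots,|g_k|\leq\eps,
\]
we have $u_j^2\leq\eps/k$ for $j\geq2$, and so $1-\eps\leq u_1^2\leq1$. This gives
(\ref{sandwich}). Now $\sqrt k\,g_1$ is distributed as a sum of $k$ independent
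standard normals, so that
$\prob(g_1\geq\sqrt k)\geq\prob(g_1\geq1)^k\geq0.15^k$. Also,
$\prob(|g_j|\leq\eps)\geq2\eps/\sqrt{2\pi e}\geq0.48\,\eps$. The claim follows
since $0.15\cdot0.48>1/14$.

We next condition in both orders. Given $W$, we use the left half of
(\ref{sandwich}) with $\lambda=\lmax$. Given $\uu$, we use (\ref{form}) and
Chernoff's bound. This yields
\[
(\eps/14)^k\,\prob(\lmax\geq\alpha)
\ \leq\ \prob\big(\langle\uu,W\uu\rangle\geq(1-\eps)\alpha\big)
\ \leq\ e^{-nI_k((1-\eps)\alpha)}.
\]
The right half of (\ref{sandwich}) with $\lambda=\lmin$ likewise yields
\[
(\eps/14)^k\,\prob(\lmin\leq\alpha,\ T_W\leq Lk)
\ \leq\ \prob\big(\langle\uu,W\uu\rangle\leq\alpha+\eps L\big)
\ \leq\ e^{-nI_k(\alpha+\eps L)}.
\]
These are (\ref{keymax}) and (\ref{keymin}).
\qed

\subsection{Proof of Theorem \ref{main}}

\paragraph{Positivity.}
The constant $K=\expec[\|X_1\|_2^4e^{\eta\|X_1\|_2^2/2}]$ is finite, because
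$\expec[e^{\eta\|X_1\|_2^2}]=\expec[e^{\eta C_{11}^2}]^k$. From
$e^v\leq1+v+v^2e^{|v|}$ and $S_{\x,1}^2\leq\|X_1\|_2^2$, we get
$\expec[e^{tS_{\x,1}^2}]\leq1+t+Kt^2$ for all unit vectors $\x\in\mathbb R^k$ and
$|t|\leq\eta/2$. Hence, for $\alpha\neq1$,
\[
I_k(\alpha)\geq\sup_{|t|\leq\eta/2}\big(t(\alpha-1)-Kt^2\big)>0.
\]

\paragraph{The upper bounds (\ref{maxup}) and (\ref{minup}).}
As in \cite{FHK}, we fix a unit vector $\x$, use
$\lmin\leq\langle\x,W\x\rangle\leq\lmax$, and apply Cram\'er's theorem to
(\ref{form}). Each of the two upper limits is then at most $R_{S_{\x,1}}(\alpha)$.
For fixed $k$, we take the infimum over $\x\in\mathbb R^k$. When $k_n\to\infty$,
every finitely supported $\x$ is eventually allowed, and it remains to use
\begin{equation}\label{limit}
\inf_{k<\infty}I_k(\alpha)=I_\infty(\alpha).
\end{equation}
This identity involves no matrices, and we verify it in Section \ref{seclimit}.

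\paragraph{The lower bound (\ref{maxlow}) for $\alpha>1$.}
In both regimes, $k=o(n)$ and $I_k\geq I$. Thus (\ref{keymax}) shows that the
lower limit is at least $I((1-\eps)\alpha)$ for all small $\eps$, and we let
$\eps\downarrow0$.

\paragraph{The lower bound (\ref{minlow}) for $\alpha<1$.}
Fix $\beta\in(\alpha,1)$, $L>1$, and $\delta\in(0,1)$ so small that
$\alpha'=\alpha/(1-\delta)<\beta$. Call the column $X_i$ {\it long} if
$\|X_i\|_2^2>Lk$. By Markov's inequality, this has probability at most $1/L$. So
the probability that more than $\delta n$ columns are long is at most
$2^nL^{-\delta n}$.

Otherwise, we can pick $r=\lceil(1-\delta)n\rceil$ columns that are not long.
Their sample covariance matrix $W'$ has trace at most $Lk$. Since $nW-rW'$ is
non-negative definite, $\lmin\leq\alpha$ implies $\lmin(W')\leq\alpha'$. We apply
(\ref{keymin}), with $\eps=(\beta-\alpha')/L$, to each deterministic set of $r$
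columns, and obtain
\[
\prob(\lmin\leq\alpha)\leq2^nL^{-\delta n}
+\binom nr(14/\eps)^k\,e^{-rI(\beta)}.
\]
Here $\frac1n\log\binom nr\to H(\delta)=-\delta\log\delta-(1-\delta)\log(1-\delta)$.
A sum of two terms decays at the smaller of their rates, so
\[
\liminf_{n\to\infty}-\frac1n\log\prob(\lmin\leq\alpha)
\geq\min\big\{\delta\log L-\log2,\ (1-\delta)I(\beta)-H(\delta)\big\}.
\]
We let $L\to\infty$, then $\delta\downarrow0$, and finally $\beta\downarrow\alpha$.

\paragraph{The lower bounds for $\alpha=1$.}
These hold because their right-hand sides vanish. Indeed,
$S=(C_{11}+C_{21})/\sqrt2$ has at least three points in its support, so $S^2$ is
not constant and takes values on both sides of its mean 1. By Chernoff's bound
with $n=1$, the convex function $R_S$ is finite near 1, hence continuous there.
Since $0\leq I\leq R_S$ and $R_S(1)=0$, we get $I(1\pm\eps)\to0$.
\qed

\subsection{The limit of $I_k$ for $k$ large}
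\label{seclimit}

We now prove (\ref{limit}), by a lemma that will serve again in Section
\ref{wishart}.

\begin{lemma}\label{approx}
Let $\x^{(1)},\x^{(2)},\dots$ be finitely supported unit vectors. Suppose that
$S_{\x^{(j)},1}$ converges in distribution to a variable $S$ without atoms, with
$\expec[S^2]=1$. Then $\inf_{k<\infty}I_k(\alpha)\leq R_S(\alpha)$ for all
$\alpha\geq0$.
\end{lemma}

\proof
Let $\alpha\geq1$, and let $S_i$ be i.i.d.\ copies of $S$. For fixed $n$, the
variable $\sum_{i=1}^nS_i^2$ has no atoms. So, by weak convergence and Chernoff's
bound,
\[
\prob\Big(\frac1n\sum_{i=1}^nS_i^2\geq\alpha\Big)
=\lim_{j\to\infty}\prob\Big(\frac1n\sum_{i=1}^nS_{\x^{(j)},i}^2\geq\alpha\Big)
\leq e^{-n\inf_kI_k(\alpha)}.
\]
Now apply Cram\'er's theorem to the left-hand side. For $\alpha\leq1$, reverse the
inequalities inside the probabilities.
\qed

Let $\x\in\ell^2(\mathbb N)$ be a unit vector with infinite support, and let
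$\x^{(j)}$ be its normalized truncations. Then $S_{\x^{(j)},1}\to S_{\x,1}$ in
$L^2$ and almost surely. A classical theorem of L\'evy \cite{Levy} says that an
a.s.\ convergent sum of independent variables $Y_m$ has no atoms if
$\prod_m\sup_a\prob(Y_m=a)=0$. For $Y_m=x_mC_{m1}$, infinitely many factors equal
$\sup_a\prob(C_{11}=a)<1$, so $S_{\x,1}$ has no atoms. Lemma \ref{approx} gives
$\inf_kI_k(\alpha)\leq R_{S_{\x,1}}(\alpha)$. For finitely supported $\x$ this
inequality holds by definition, and (\ref{limit}) follows. The proof of Theorem
\ref{main} is now complete.

\section{Special case: the rate of Wishart matrices}
\label{wishart}

In this section, we evaluate the rate in the main examples. Let $Z$ be standard
normal. Then $\expec[e^{tZ^2}]=(1-2t)^{-1/2}$ for $t<1/2$, so that, for $\alpha>0$,
\[
R_Z(\alpha)=\tfrac12(\alpha-1-\log\alpha),
\]
the supremum being attained at $t=\frac12(1-\frac1\alpha)$. For normal entries,
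every $S_{\x,1}$ is standard normal, and Theorem \ref{main} gives this rate for
both eigenvalues. The example also shows that $k=o(n)$ cannot be relaxed to
$k/n\to\gamma>0$, since $\prob(\lmax\geq\alpha)$ then tends to 1 for
$1<\alpha<(1+\sqrt\gamma)^2$.

For $\lmax$ and large $k$, the same rate applies to a wider class, which includes
symmetric $\pm1$ entries. This is Theorem 3.3 of \cite{FHK}.

\begin{theorem}\label{univ}
Assume (\ref{ass}), and that $\expec[e^{sC_{11}}]\leq e^{s^2/2}$ for all real $s$.
Then, for all $\alpha\geq1$, the sequence $I_k(\alpha)$ decreases to
$I_\infty(\alpha)=\frac12(\alpha-1-\log\alpha)$. Moreover, whenever
$k=k_n\to\infty$ with $k_n=o(n)$,
\[
\lim_{n\to\infty}-\frac1n\log\prob(\lmax\geq\alpha)
=\tfrac12(\alpha-1-\log\alpha).
\]
\end{theorem}

\proof
We use the Gaussian linearization of \cite{FHK}. For $Z$ independent of $C$, a
unit vector $\x\in\mathbb R^k$ and $0\leq t<1/2$,
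\[
\expec[e^{tS_{\x,1}^2}]=\expec[e^{\sqrt{2t}\,ZS_{\x,1}}]\leq\expec[e^{tZ^2}].
\]
Hence $I_k\geq R_Z$ on $[1,\infty)$. Conversely, the central limit theorem and
Lemma \ref{approx}, with $\x^{(j)}=j^{-1/2}(1,\dots,1)\in\mathbb R^j$, give
$\inf_kI_k\leq R_Z$. The claims follow from (\ref{limit}), Theorem \ref{main}(a)
and the continuity of $R_Z$.
\qed

\end{document}
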